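\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}^2}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cZ{\mathcal{Z}}
\def\Hext{H_{\mathrm{ext}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title{Weak solutions to an evolutionary model for magnetoelasticity:\\ large data and the sharp energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the planar model for magnetoelastic materials of Bene\v{s}ov\'a, Forster, Liu and Schl\"omerkemper, which couples (i) the Navier--Stokes equations, (ii) a diffusive equation for the deformation gradient and (iii) the Landau--Lifshitz--Gilbert equation. On every smooth bounded domain we construct a global weak solution for arbitrary data of finite energy, and we prove its uniqueness in a natural class. Stray field, anisotropy and a class of non-convex elastic energies are allowed. We also determine the optimal smallness condition in the original existence theorem. No singularity forms if the energy is at most $4\pi$, whereas on every domain there are smooth data with energy arbitrarily close to $4\pi$ that become singular in arbitrarily short time. The proof of blow-up combines a law of motion for a small bubble with a homotopy argument in $SO(3)$.
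\end{abstract}

\section{Introduction}

In a magnetoelastic material, deformation and magnetization drive each other, which is the basis of many sensors and actuators. Bene\v{s}ov\'a, Forster, Liu and Schl\"omerkemper \cite{BFLS} described this interaction in Eulerian coordinates. Their unknowns are the velocity $v$, the deformation gradient $F$, and the magnetization $M$, which obeys a convected Landau--Lifshitz--Gilbert (LLG) equation. On smooth bounded planar domains they obtained global weak solutions with $M\in L^2(0,T;W^{2,2})$, provided that the energy lies below an unspecified constant depending on the domain. They assumed $M_0\in W^{2,2}$ and a uniformly convex elastic energy, and they omitted stray field and anisotropy. They also suggested that some smallness is necessary \cite[Remark 6]{BFLS}.

Kalousek, Kortum and Schl\"omerkemper \cite{KKS} allowed merely convex elastic energies and a local approximation of the stray field, still for small data. De Anna, Kortum and Schl\"omerkemper \cite{DKS} treated large data on the torus, again for convex elastic energies. Their solutions are unique and have finitely many singular times, as in Struwe's theory of the harmonic map flow \cite{Struwe} and its extension to liquid crystals \cite{LLW}. To our knowledge, large data on bounded domains, the size of the threshold, and the occurrence of singularities have remained open for this model.

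More is known without the fluid. For the LLG equation on $\R^2$, solutions with energy below $4\pi$ are global \cite{LZ,CH}. Blow-up in finite time was proved for the harmonic map flow in \cite{CDY,DPW} and for the LLG equation in \cite{XZ,WZZ}. With a fluid, Lai, Lin, Wang, Wei and Zhou \cite{LLWWZ} constructed blow-up for the nematic liquid crystal flow by gluing. That system has no gyromagnetic term, and their construction takes the coupling to the fluid to be weak.

In this article we settle the three questions above. Theorem~\ref{thm:ex} gives existence and uniqueness for all data of finite energy and excludes singularities up to the energy $4\pi$. Theorem~\ref{thm:bu} shows that $4\pi$ is optimal on every domain, for every viscosity, damping and gyromagnetic ratio.

The existence proof combines the partial Galerkin scheme of \cite{BFLS} with Struwe's bubbling analysis. For uniqueness we work one derivative below the energy, as Li, Titi and Xin \cite{LTX} did for liquid crystals. The idea of forcing blow-up by a topologically nontrivial loop of initial data appears in the work of van den Berg and Williams \cite{BW} on the LLG equation, whose argument does not distinguish finite from infinite time. Our main new tool is a functional that controls the scale and the orientation of a bubble in the coupled system, however small the bubble becomes. Related laws of motion without a fluid appear in \cite{BW,DPW}.

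Section~\ref{sec:model} recalls the model and Section~\ref{sec:main} states the results. They are proved in Sections~\ref{sec:ex} and~\ref{sec:bu}, up to three lemmas whose proofs form Section~\ref{sec:lem}.

\section{Presentation of the model}\label{sec:model}

Let $\Omega\subset\R^2$ be a bounded connected $C^\infty$-domain, let $\nu,\kappa,\lambda>0$ and $\gamma\in\R$. The unknowns $v$, $F$, $M$ take values in $\R^2$, $\R^{2\times2}$ and the unit sphere $\Sp\subset\R^3$. With the normalization of \cite{BFLS}, the free energy is
\[
E(M)+\cG(M)+\int_\Omega W(F)-\Hext\cdot M\,dx,\qquad E(M):=\frac12\int_\Omega|\nabla M|^2\,dx .
\]
Here $W$ is the elastic energy density, $\Hext$ is the applied field, and $\cG$ collects the stray field and anisotropy energies. Writing $h:=\Hext-\cG'(M)$ and $(\nabla M\odot\nabla M)_{jl}=\partial_jM\cdot\partial_lM$, we consider
\begin{align}
&\partial_tv+(v\cdot\nabla)v-\nu\Delta v+\nabla p=\dv\big(W'(F)F^\top-\nabla M\odot\nabla M\big)-(\nabla M)^\top h,\qquad \dv v=0,\label{eq:v}\\
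&\partial_tF+(v\cdot\nabla)F-\nabla v\,F=\kappa\Delta F,\label{eq:F}\\
&\partial_tM+(v\cdot\nabla)M=-\gamma M\times(\Delta M+h)-\lambda M\times\big(M\times(\Delta M+h)\big)\label{eq:M}
\end{align}
in $\Omega\times(0,T)$, together with
\begin{equation}\label{eq:bc}
v=0,\quad F=0,\quad \partial_nM=0\quad\text{on }\partial\Omega,\qquad (v,F,M)(0)=(v_0,F_0,M_0).
\end{equation}
The force $-(\nabla M)^\top h$ differs from $(\nabla h)^\top M$ by a gradient. Hence for $\cG=0$ this is the system analyzed in \cite{BFLS}.

\section{Main results}\label{sec:main}

We write $\|\cdot\|_\ell$ for the norm of $L^\ell(\Omega)$, $H^k=W^{k,2}(\Omega)$, and $L^\ell X$ for Bochner spaces in time. The subscript ``div'' marks the closure of the solenoidal test functions, and $H^2_n$ consists of the $H^2$-functions with vanishing normal derivative. For $M\in H^2(\Omega;\Sp)$ we set
\[
\tau=\tau(M):=\Delta M+|\nabla M|^2M=-M\times(M\times\Delta M).
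\]
Note that $|\nabla M|^2=-M\cdot\Delta M\le|\Delta M|$.

\begin{defi}\label{def:sol}
A \emph{weak solution} of \eqref{eq:v}--\eqref{eq:bc} is a weakly continuous map
\[
(v,F,M):[0,T]\to L^2_{\mathrm{div}}\times L^2\times H^1(\Omega;\Sp)
\]
with the given initial value and the following properties:
\begin{itemize}
\item $v,F\in L^2H^1_0$, $M(t)\in H^2_n$ for a.e.\ $t$, and $\tau(M)\in L^2L^2$;
\item \eqref{eq:v}--\eqref{eq:M} hold in the sense of distributions, with solenoidal test functions in \eqref{eq:v}.
\end{itemize}
The solution is \emph{regular} on $[t_1,t_2]$ if $M\in L^2(t_1,t_2;H^2)$.
\end{defi}

Regular solutions are strongly continuous in time (Section~\ref{sec:ex}, Step 1). The solutions that are regular on $[0,T]$ are therefore the weak solutions of \cite{BFLS,KKS}, with \eqref{eq:F} tested in $H^1_0$. We make the following assumptions.
\begin{itemize}
\item[(A1)] $W=W_0+W_1$. The function $W_0\in C^2$ is convex, has bounded second derivatives, and satisfies $W_0\ge W_0(0)=0$ and $W_0(F)\ge c|F|^2-C$ with $c>0$. The derivative $W_1'$ is bounded and Lipschitz continuous.
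\item[(A2)] $\cG:L^2(\Omega;\R^3)\to[0,\infty)$ has a Lipschitz continuous gradient, and $\|\cG'(M)\|_4\le C$ whenever $|M|=1$.
\item[(A3)] $\Hext\in L^2(0,T;L^4)$.
\end{itemize}
Our estimates are phrased in terms of
\[
\cE(t):=\frac12\|v(t)\|_2^2+E(M(t))+\int_\Omega W_0(F(t))\,dx .
\]

\begin{theorem}\label{thm:ex}
Assume {\rm(A1)--(A3)}. Let $T>0$, $v_0\in L^2_{\mathrm{div}}$, $F_0\in L^2$ and $M_0\in H^1(\Omega;\Sp)$.
\begin{itemize}
\item[\rm(i)] There are a weak solution and a finite set $\Sigma\subset(0,T]$ such that the solution is regular on $[t_1,t_2]$ whenever $(t_1,t_2]\cap\Sigma=\emptyset$, and $\cE(t-)\ge\cE(t)+4\pi$ for every $t\in\Sigma$.
\item[\rm(ii)] It is the only weak solution satisfying
\begin{equation}\label{eq:class}
\limsup_{s\downarrow t}E(M(s))<E(M(t))+4\pi\qquad\text{for all }t\in[0,T).
\end{equation}
\item[\rm(iii)] It is regular on $[0,T]$ if $W_1$ is constant, $\partial_t\Hext\in L^1L^1$, and
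\begin{equation}\label{eq:IED}
\mathrm{IED}:=\cE(0)+\cG(M_0)+2\|\Hext\|_{L^\infty L^1}+\|\partial_t\Hext\|_{L^1L^1}\le4\pi .
\end{equation}
\end{itemize}
\end{theorem}

Part (iii) is \cite[Theorem 2]{BFLS} with weaker hypotheses and an explicit constant. The next theorem shows that the constant cannot be increased.

\begin{theorem}\label{thm:bu}
Let $\Omega,\nu,\kappa,\lambda,\gamma$ be as in Section~\ref{sec:model}, assume {\rm(A1)}, and let $\Hext=0$, $\cG=0$. For all $T,\eps>0$ there is a map $M_0\in C^\infty(\overline\Omega;\Sp)$, constant near $\partial\Omega$ and with $E(M_0)<4\pi+\eps$, such that no weak solution with initial value $(0,0,M_0)$ is regular on $[0,T]$.
\end{theorem}

\begin{rem}[Admissible energies]
Assumption (A1) allows non-convex, frame-indifferent energies that are minimal on $SO(2)$. An example is
\[
\operatorname{dist}^2(F,SO(2))=|F|^2+2-2\big|(F_{11}+F_{22},\,F_{21}-F_{12})\big|,
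\]
with the last modulus smoothed near zero. By the Calder\'on--Zygmund inequality, (A2) holds for $\cG(M)=\int_\Omega\phi(M)+\frac12\int_{\R^2}|\nabla U|^2$, where $0\le\phi\in C_c^2(\R^3)$ and $\Delta U=\dv(1_\Omega(M_1,M_2))$.
\end{rem}

\begin{rem}[The uniqueness class]
Restrictions on upward jumps of the energy are familiar from the harmonic map flow \cite{Topping,Rupflin}, where uniqueness fails without them. Every regular solution satisfies \eqref{eq:class}.
\end{rem}

\begin{rem}[Limitations]
We do not treat $\kappa=0$ or three space dimensions. The solutions behind Theorem~\ref{thm:bu} have $F\equiv0$, and the proof gives no blow-up rate.
\end{rem}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

The letters $c,C$ denote positive constants that may change from line to line. Integrals without a domain are taken over $\Omega$.

\medskip\noindent{\bf Step 1: A-priori estimates}\\
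Consider a regular solution. By Ladyzhenskaya's inequality, $v,F,\nabla M\in L^4L^4$. The equations then give
\[
\partial_tv\in L^2(H^1_{0,\mathrm{div}})^*,\qquad \partial_tF\in L^2H^{-1}+L^{4/3}L^{4/3},\qquad\partial_tM\in L^2L^2 .
\]
Mollification in time shows that $(v,F,\nabla M)$ is continuous in $L^2$, and that we may test \eqref{eq:v} with $v$, \eqref{eq:F} with $W_0'(F)\in L^2H^1_0\cap L^4L^4$, and \eqref{eq:M} with $-(\Delta M+h)$. We add the results and use $\dv(\nabla M\odot\nabla M)=\frac12\nabla|\nabla M|^2+(\nabla M)^\top\Delta M$ and the convexity of $W_0$. This gives
\begin{equation}\label{eq:en1}
\cE'+\nu\|\nabla v\|_2^2+\lambda\|M\times(\Delta M+h)\|_2^2\le\int h\cdot\partial_tM-\int W_1'(F)F^\top:\nabla v .
\end{equation}
The right-hand side is at most
\[
C\|h\|_2\|M\times(\Delta M+h)\|_2+C\big(\|h\|_4\|\nabla M\|_2+\|F\|_2\big)\|\nabla v\|_2 .
\]
Young's inequality and a second test of \eqref{eq:F}, with $F$, yield
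\begin{equation}\label{eq:en2}
\begin{aligned}
\cE'+c\big(\|\nabla v\|_2^2+\|\tau\|_2^2\big)&\le C(1+\|h\|_4^2)(1+\cE),\\
\tfrac{d}{dt}\|F\|_2^2+\kappa\|\nabla F\|_2^2&\le C\|\nabla v\|_2^2\|F\|_2^2 .
\end{aligned}
\end{equation}
Thus the data bound $\cE$ in $L^\infty$, the functions $\nabla v,\nabla F,\tau$ in $L^2L^2$, and $\partial_tM$ in $L^2L^1$. Since $|M|=1$, it follows that
\begin{equation}\label{eq:hold}
\|M(t)-M(s)\|_2^2\le C|t-s|^{1/2}.
\end{equation}
Likewise, the integrals of $v$ and $F$ against a fixed smooth test function are H\"older continuous in time, with a constant depending only on the data and the test function.

\medskip\noindent{\bf Step 2: Discrete solutions}\\
Let $\mathbf H_m$ be spanned by the first $m$ Stokes eigenfunctions and let $P_m$ be the orthogonal projection onto it. Choose $M_0^m\in C^\infty(\overline\Omega;\Sp)\cap H^2_n$ with $M_0^m\to M_0$ in $H^1$. Such maps exist: smooth maps are dense \cite{SchU}, and we may compose them with uniformly Lipschitz smooth maps that collapse a thin collar onto $\partial\Omega$ along the normals. Choose also $\Hext^m\in C([0,T];L^4)$ converging to $\Hext$ in $L^2L^4$, and let $S_m$ denote mollification of the zero extension at scale $1/m$.

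In the discrete problem we replace $h$ by $h_m=S_m(\Hext^m-\cG'(M_m))$, project \eqref{eq:v} onto $\mathbf H_m$, and start from $(P_mv_0,F_0,M_0^m)$. We use the following result \cite[Lemma 8]{BFLS}, in whose proof the normalization $\gamma=\lambda=1$ plays no role.

\smallskip
\emph{Given $v\in C([0,T];\mathbf H_m)$, $h\in C([0,T];C^1(\overline\Omega))$ and initial values in $L^2\times H^2_n(\Omega;\Sp)$, equations \eqref{eq:F} and \eqref{eq:M} have unique local solutions $F\in L^2H^1_0\cap H^1H^{-1}$ and $M\in W^{1,\infty}L^2\cap L^\infty H^2_n\cap L^2H^3$, with $|M|=1$. The existence time and these norms are controlled by $m$ and the norms of the data.}
\smallskip

Let $(\hat v,\hat M)$ lie in the closed unit ball about $(P_mv_0,M_0^m)$ in $C([0,t];\mathbf H_m\times L^2)$. Solve \eqref{eq:F} and \eqref{eq:M} with velocity $\hat v$ and field $S_m(\Hext^m-\cG'(\hat M))$, and then solve the Galerkin equation for $v$. The derivatives $\partial_tv,\partial_tM$ are bounded in $L^\infty L^2$, and $M$ is bounded in $L^\infty H^2$. For small $t$, the map $(\hat v,\hat M)\mapsto(v,M)$ therefore sends the ball into a compact subset of itself. It is continuous by compactness and uniqueness. Schauder's theorem gives a discrete solution, which we extend to a maximal interval $[0,t_m)$ with $t_m\le T$. Step 1 applies to it, uniformly in $m$.

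Next we test the gradient of \eqref{eq:M} with $\nabla\Delta M_m$. The leading gyromagnetic term cancels, and
\[
\tfrac d{dt}\|\Delta M_m\|_2^2+\lambda\|\nabla\Delta M_m\|_2^2\le C\|\nabla M_m\|_4^2\|\nabla^2M_m\|_4^2+C_m\|M_m\|_{H^2}^2 .
\]
Since $\|\nabla M_m\|_4^2\le\|\Delta M_m\|_2$, interpolation gives $\frac d{dt}\|\Delta M_m\|_2^2\le C_m(1+\|\Delta M_m\|_2^2)^2$. By Gronwall's lemma,
\begin{equation}\label{eq:crit}
t_m<T\quad\Longrightarrow\quad\int_0^{t_m}\|\Delta M_m\|_2^2\,dt=\infty .
\end{equation}

\medskip\noindent{\bf Step 3: Convergence on a short interval}\\
The dissipation controls $\tau$ but not $\Delta M$. The following lemma closes this gap as long as less than the energy of one bubble can concentrate.

\begin{lemma}\label{lem:gap}
Let $M_*\in H^1(\Omega;\Sp)$ and $\theta<4\pi$. There are $\eps,C>0$ such that
\[
\|M\|_{H^2}\le C\big(1+\|\tau(M)\|_2\big)
\]
for all $M\in H^2_n(\Omega;\Sp)$ with $\|M-M_*\|_2\le\eps$ and $E(M)\le E(M_*)+\theta$.
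\end{lemma}

We claim that, for some $t_0\in(0,T)$ and all large $m$, we have $E(M_m(t))\le E(M_0)+1$ whenever $t<\min(t_0,t_m)$. Otherwise this fails at times $s_m\to0$ along a subsequence. By Step 1, $(v_m,F_m)(s_m)\rightharpoonup(v_0,F_0)$ in $L^2$ and $\limsup\cE_m(s_m)\le\cE(0)$. The kinetic and elastic parts of $\cE$ are weakly lower semicontinuous. Hence $\limsup E(M_m(s_m))\le E(M_0)$, a contradiction.

After decreasing $t_0$, \eqref{eq:hold} and Lemma~\ref{lem:gap} bound $M_m$ in $L^2H^2$, and \eqref{eq:crit} gives $t_m>t_0$. On $(0,t_0)$ the time derivatives are now bounded in the spaces listed in Step 1. By the Aubin--Lions lemma, a subsequence of $(v_m,F_m,M_m,\nabla M_m)$ converges strongly in $L^2L^2$ and weakly in $L^2H^1$. Moreover $h_m\to h$ in $L^2L^2$. This suffices to pass to the limit in every term, and we obtain a regular solution on $[0,t_0]$. The same construction works from any initial time.

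\medskip\noindent{\bf Step 4: Extending the solution}\\
Regular solutions are unique by the next lemma.

\begin{lemma}\label{lem:stab}
Let $(v_j,F_j,M_j)$, $j=1,2$, be regular solutions on $[0,t_0]\subset[0,T]$, with $(v_j,F_j,\nabla M_j)$ bounded by $K$ in $L^\infty L^2\cap L^2H^1$. Then
\[
Y:=\|v_1-v_2\|_{(H^1_{0,\mathrm{div}})^*}^2+\|F_1-F_2\|_{H^{-1}}^2+\|M_1-M_2\|_2^2
\]
satisfies $Y(t)\le CY(0)^c$, where $c,C>0$ depend on the solutions and on $t_0$ only through $K$.
\end{lemma}

Let $[0,T_1)$ be the maximal interval on whose compact subintervals a regular solution exists. By Step 1, the solution has a weak limit at $T_1$, and $\cE(T_1-)$ exists. Suppose that $\cE(T_1-)<\cE(T_1)+4\pi$. Lower semicontinuity gives
\[
\limsup_{t\uparrow T_1}E(M(t))<E(M(T_1))+4\pi .
\]
By Lemma~\ref{lem:gap} the solution is then regular on $[0,T_1]$, and Step 3 forces $T_1=T$.

In the opposite case we put $T_1$ into $\Sigma$ and, if $T_1<T$, restart from the weak limit. After $j$ singular times, \eqref{eq:en2} gives
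\[
\cE(t)+4\pi j\le\cE(0)+C\int_0^t(1+\|h\|_4^2)(1+\cE)\,ds .
\]
Gronwall's lemma bounds $j$, so the procedure reaches $T$. The concatenation is weakly continuous and hence a weak solution. This proves (i).

\medskip\noindent{\bf Step 5: Uniqueness}\\
Our solution is strongly continuous from the right, so it satisfies \eqref{eq:class}. Conversely, by Lemma~\ref{lem:gap}, a weak solution with \eqref{eq:class} is regular on a right neighborhood of every $t<T$. By weak continuity there is a largest $t$ such that the two solutions agree on $[0,t]$. Lemma~\ref{lem:stab} shows that $t=T$, which proves (ii).

\medskip\noindent{\bf Step 6: The threshold}\\
Under the hypotheses of (iii),
\[
\int h\cdot\partial_tM=\frac d{dt}\Big(\int\Hext\cdot M-\cG(M)\Big)-\int\partial_t\Hext\cdot M .
\]
If $T_1$ were a first singular time, \eqref{eq:en1} would give
\[
\cE(T_1-)+\int_0^{T_1}\nu\|\nabla v\|_2^2+\lambda\|M\times(\Delta M+h)\|_2^2\,dt\le\mathrm{IED}\le4\pi\le\cE(T_1-).
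\]
Then $v=0$ and $\partial_tM=0$ on $(0,T_1)$. So the solution would be regular on $[0,T_1]$ and $\cE$ would have no jump at $T_1$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:bu}}\label{sec:bu}

We place a tiny bubble in a background of size $\delta$ and let its orientation run through a circle. We shall see that every bubble that survives is turned into one and the same orientation. This is impossible for the whole circle.

We may assume $\overline B_{4d}\subset\Omega$ for some $d>0$, where $B_\rho=B_\rho(0)$. Since $F_0=0$, \eqref{eq:en2} gives $F\equiv0$ for every regular solution.

\medskip\noindent{\bf Step 1: Maps close to a bubble}\\
We identify $\R^2$ with $\C$, and $\C$ with $\C\times\{0\}\subset\R^3$. We write $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Complex numbers act on vector fields $s$ tangent to $\Sp$ along $M$ by $is:=M\times s$. The tangential part of $\partial_js$ is denoted by $D_js$; the operator $D_j$ commutes with $i$. With $\dot f:=\partial_tf+(v\cdot\nabla)f$, equation \eqref{eq:M} becomes
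\[
\dot M=\mu\tau,\qquad\mu:=\lambda-i\gamma .
\]
Put
\[
q:=\partial_1M+i\partial_2M,\qquad\omega:=M\cdot(\partial_1M\times\partial_2M),\qquad\Phi:=\nabla M\odot\nabla M-\tfrac12|\nabla M|^2\,\mathbb I .
\]
Direct computation gives
\begin{gather}
|q|^2=|\nabla M|^2-2\omega,\qquad|\Phi|\le C|\nabla M||q|,\label{eq:q1}\\
\partial_1q-\partial_2(iq)=\Delta M+2\partial_1M\times\partial_2M=\tau-|q|^2M,\qquad\partial_1(iq)+\partial_2q=i\tau .\label{eq:q2}
\end{gather}

Let $\sigma(z)=(2z,1-|z|^2)/(1+|z|^2)$ and $Q(y)=\sigma(1/y)$. For this harmonic map, $q=0$ and $|\nabla Q|^2=8(1+|y|^2)^{-2}$, and its energy on $\R^2$ is $4\pi$. For $b=(R,\xi,r)\in SO(3)\times\R^2\times(0,\infty)$ we set
\[
y=\frac{x-\xi}r,\qquad Q_b(x)=RQ(y),\qquad u=M-Q_b,\qquad\tilde u(y)=R^{-1}u(x).
\]
The mean of a function $f$ over $B_r(\xi)$ is denoted by $\langle f\rangle$.

The derivatives of $Q_b$ with respect to $b$ at $(\mathbb I,0,1)$ span a six-dimensional space $\cZ$. Fix a nonzero function $0\le\vartheta\in C_c^\infty(B_1)$. We call $b$ \emph{admissible} for $M\in H^1(\Omega;\Sp)$ if $|\xi|+r+\|\nabla u\|_2<\eps_0$ and
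\begin{equation}\label{eq:orth}
\int_{B_1}\vartheta\,\tilde u\cdot Z\,dy=0\qquad\text{for all }Z\in\cZ .
\end{equation}

\begin{lemma}\label{lem:bub}
Let $\eps_0\in(0,d/4)$ be sufficiently small, and let $b$ be admissible for $M$.
\begin{itemize}
\item[\rm(a)] No other parameter is admissible for $M$, and $|\langle u\rangle|\le C\|\nabla u\|_2$. On an $L^2$-neighborhood of $M$ there is a smooth map $M'\mapsto b'$ with $M\mapsto b$ such that $(M',b')$ satisfies \eqref{eq:orth}.
\item[\rm(b)] $c\|\nabla u\|_2^2\le E(M)-4\pi+Cr^2$.
\item[\rm(c)] Let $M\in H^2_n$, $\varrho:=\|\nabla u\|_2+r$ and $\cN:=\|\tau\|_2+\varrho$. Then, for every $\eta\in C_c^\infty(\Omega)$,
\begin{gather}
\|\nabla(\eta q)\|_2+\||\nabla M|\eta q\|_2\le C\big(\|\eta\tau\|_2+\||\nabla\eta|q\|_2\big),\label{eq:loc}\\
\|q\|_{H^1}+\||\nabla Q_b|q\|_2\le C\cN,\qquad\|q\|_4^2+\|\nabla u\|_4^2\le C\varrho\,\cN,\label{eq:glob}\\
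\big|E(M)-4\pi-\tfrac12\|\nabla u\|_2^2\big|\le Cr\varrho\,(1+\cN).\label{eq:exp}
\end{gather}
\end{itemize}
The constants do not depend on $M$, $b$ or $\eta$.
\end{lemma}

We also need a weighted Poincar\'e inequality. Extend $f\in H^1$ to $\R^2$ with comparable Dirichlet integral. By the Sobolev--Poincar\'e inequality on dyadic balls, the mean of $|f-\langle f\rangle|^\ell$ over $B_{2^jr}(\xi)$ is at most $C(1+j)^\ell\|\nabla f\|_2^\ell$. Summing over $j\ge0$, we obtain
\begin{align}
\int r^{-2}(1+|y|)^{-a}|f-\langle f\rangle|^\ell\,dx&\le C\|\nabla f\|_2^\ell&&(a>2,\ 1\le\ell<\infty),\label{eq:w1}\\
\||\nabla Q_b|f\|_\ell&\le Cr^{2/\ell-1}\big(\|\nabla f\|_2+|\langle f\rangle|\big)&&(1<\ell<\infty).\label{eq:w2}
\end{align}

\medskip\noindent{\bf Step 2: A circle of initial data}\\
Fix $\chi\in C_c^\infty(B_{2d};[0,1])$ with $\chi=1$ on $B_d$. Let $w$ be the smooth complex-valued solution of
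\begin{equation}\label{eq:heat}
\partial_tw=\mu\Delta w,\qquad\partial_nw=0,\qquad w(\cdot,0)=w_0:=\chi\bar x .
\end{equation}
It suffices to prove the theorem for small $T\le1$. As $\bar\partial w_0(0)=1$, we may therefore assume
\[
\beta:=\mu\int_0^{T/2}\bar\partial w(0,t)\,dt\ne0 .
\]
For small $\delta>0$ put $w_0^\delta(x)=(1-\chi(d\delta^{-2}x))\,w_0(x)$. This function vanishes on $B_{\delta^2}$ and tends to $w_0$ in $H^1$. For $\alpha\in\R/2\pi\mathbb Z$ define
\[
M_0^\alpha=\sigma(f),\qquad f(x)=\chi(x)\frac{\delta^2e^{i\alpha}}x+\frac\delta2w_0^\delta(x).
\]
The map $M_0^\alpha$ is smooth and equals $e_3$ near $\partial\Omega$. It has degree one, since it takes the value $-e_3$ only at $0$. Moreover, $|q|\le4|\bar\partial f|\le2\delta|\bar\partial w_0^\delta|+C\delta^2$ away from $0$. By \eqref{eq:q1} and $4\|\bar\partial w_0\|_2^2=\|\nabla w_0\|_2^2$,
\begin{equation}\label{eq:E0}
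E(M_0^\alpha)=4\pi+\tfrac12\|q\|_2^2\le4\pi+\tfrac12\delta^2\|\nabla w_0\|_2^2+o(\delta^2).
\end{equation}

Let $R_\alpha$ be the rotation about $e_3$ by the angle $\alpha$, and let $b=(R_\alpha,0,\delta^2)$. Then $\tilde u=0$ on $B_1$, and $\tilde u\to0$ uniformly as $\delta\to0$. Together with \eqref{eq:E0} this gives $\|\nabla u\|_2\to0$, uniformly in $\alpha$. Hence $b$ is admissible for $M_0^\alpha$ when $\delta$ is small.

\emph{Suppose now that, for a sequence $\delta\to0$, all the data $(0,0,M_0^\alpha)$ have regular solutions on $[0,T]$.} In view of \eqref{eq:E0}, it suffices to derive a contradiction. In Steps 3--5 the constants are independent of $\delta$, $\alpha$ and $T\le1$.

\medskip\noindent{\bf Step 3: The bubble persists}\\
Let $[0,t_*)\subset[0,T]$ be the largest interval on which $M(t)$ has an admissible parameter $b(t)$. By Lemma~\ref{lem:bub}(a), $t_*>0$ and $b\in H^1_{\mathrm{loc}}([0,t_*))$. The map $\widetilde M=Q+\tilde u$ satisfies
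\[
r\partial_t\widetilde M=-rR^{-1}R'\widetilde M+(\xi'-\langle v\rangle+r'y)\cdot\nabla_y\widetilde M-(v-\langle v\rangle)\cdot\nabla_y\widetilde M+rR^{-1}\dot M .
\]
We insert this into the time derivative of \eqref{eq:orth}. The result is a linear system for $(rR^{-1}R',\xi'-\langle v\rangle,r')$. Up to signs, its matrix is within $C\eps_0$ of the $\vartheta$-weighted Gram matrix of a basis of $\cZ$. For small $\eps_0$, Poincar\'e's inequality therefore gives
\begin{equation}\label{eq:mod}
|r'|+|\xi'-\langle v\rangle|\le C\Theta,\qquad\Theta:=\|\tau\|_{L^2(B_r(\xi))}+\|\nabla v\|_2 .
\end{equation}
By \eqref{eq:en1}, \eqref{eq:E0} and Lemma~\ref{lem:bub}(b),
\[
\|v(t)\|_2^2+\|\nabla u(t)\|_2^2+\int_0^t\|\nabla v\|_2^2+\|\tau\|_2^2\,ds\le C\big(\delta^2+r(t)^2\big).
\]
Thus $r(t)\le\delta^2+C\sqrt T(\delta+r(t))$. We fix $T$ so small that $r(t)$ can be absorbed. Using also \eqref{eq:glob}, we obtain on $[0,t_*)$
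\begin{equation}\label{eq:ap}
\sup_t\big(r+\|v\|_2+\|\nabla u\|_2\big)+\|\nabla v\|_{L^2L^2}+\|\cN\|_{L^2(0,t_*)}+\|\nabla u\|_{L^4L^4}\le C\delta .
\end{equation}

These bounds do not control $\langle v\rangle$, because $r$ may be arbitrarily small. We claim that
\begin{equation}\label{eq:vinf}
\|v\|_{L^{4/3}L^\infty}\le C\delta .
\end{equation}
Let $A$ be the Stokes operator and $\mathbb P$ the Helmholtz projection. For $1<\ell<\infty$, the operator $-A$ with domain $W^{2,\ell}\cap W^{1,\ell}_{0,\mathrm{div}}$ generates a bounded analytic semigroup on $L^\ell_{\mathrm{div}}$ \cite{Giga}. Interpolation and duality give
\[
\|e^{-\nu tA}\mathbb P\dv G\|_\infty\le Ct^{-1/2-1/\ell}\|G\|_\ell\qquad(0<t\le1).
\]
We have $v(t)=-\int_0^te^{-\nu(t-s)A}\mathbb P\dv(v\otimes v+\Phi)\,ds$. By \eqref{eq:q1} we may split $v\otimes v+\Phi=G_1+G_2$ with
\[
|G_1|\le C(|v|^2+|\nabla u||q|),\qquad|G_2|\le C|\nabla Q_b||q| .
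\]
Since $\|G_1\|_3\le C(\|v\|_4\|v\|_{12}+\|\nabla u\|_4\|q\|_{12})$, we have $\|G_1\|_{L^{4/3}L^3}\le C\delta^2$. The kernel $t^{-5/6}$ is integrable, so $G_1$ contributes $O(\delta^2)$ to \eqref{eq:vinf}.

For $G_2$, note that $|\langle q\rangle|\le C\||\nabla Q_b|q\|_2$. Hence \eqref{eq:glob} and \eqref{eq:w2} give $\|G_2\|_\ell\le Cr^{2/\ell-1}\cN$. Taking $\ell=3$ and $\ell=3/2$, we bound the contribution of $G_2$ to $\|v(t)\|_\infty$ by
\[
C\int_0^t\frac1{r(s)^2}K\Big(\frac{t-s}{r(s)^2}\Big)\cN(s)\,ds,\qquad K(z)=\min\big(z^{-5/6},z^{-7/6}\big).
\]
The function $K$ is decreasing and integrable. So the integral of this expression against $0\le g\in L^4(0,t_*)$ is at most $C\int_0^{t_*}\cN g^*\,ds$, where $g^*$ is the Hardy--Littlewood maximal function of $g$. This is at most $C\delta\|g\|_{L^4}$, and \eqref{eq:vinf} follows.

Now \eqref{eq:mod} and \eqref{eq:vinf} give $|\xi|\le C\delta$. Thus $|\xi|+r+\|\nabla u\|_2\le\eps_0/2$ for small $\delta$. For each single solution, $r$ is bounded away from zero: indeed $\|\nabla M\|_{L^2(B_r(\xi))}\ge c$, and $M([0,T])$ is compact in $H^1$. Any limit point of $b(t)$ as $t\uparrow t_*$ is therefore admissible for $M(t_*)$. By Lemma~\ref{lem:bub}(a), $t_*=T$, and all the estimates of this step hold on $[0,T]$.

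\medskip\noindent{\bf Step 4: A functional that detects the orientation}\\
Fix $k\in\{1,i\}$. Put $\varphi_0=y^2/(1+|y|^2)$, where $y^2$ is the complex square, and $\varphi=k\chi\varphi_0$. Define
\[
\cP(t):=\int\varphi\,(\partial_1M-i\partial_2M)\,dx\in\R^3 .
\]
In real notation $\cP=\int L_MM$, where
\[
L_Mf:=(X\cdot\nabla)f+M\times(X'\cdot\nabla)f,\qquad X=(\operatorname{Re}\varphi,\operatorname{Im}\varphi),\quad X'=(\operatorname{Im}\varphi,-\operatorname{Re}\varphi).
\]
We have $L_MM=L_{Q_b}Q_b+L_Mu+O(|u||\nabla Q_b|)$. Since $Q=e_3+O(|y|^{-1})$ and $\partial_1Q=-2y^{-2}+O(|y|^{-3})$ at infinity,
\[
L_{Q_b}Q_b=2\varphi\,\partial_1Q_b=\frac\chi r\Big(-\frac{4Rk}{1+|y|^2}+O\big((1+|y|)^{-3}\big)\Big).
\]
We integrate and apply \eqref{eq:w2} to $u$ with $\ell=3/2$. This gives
\begin{equation}\label{eq:P1}
\cP=-8\pi r\log(1/r)\,Rk+\int L_Mu+O(r+r^{1/3}\delta).
\end{equation}

To differentiate $\cP$ we use
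\begin{align*}
(\partial_jM)^{\textstyle\cdot}&=\partial_j\dot M-(\partial_jv\cdot\nabla)M,\\
(M\times\partial_jM)^{\textstyle\cdot}&=\partial_j(M\times\dot M)+2\dot M\times\partial_jM-M\times(\partial_jv\cdot\nabla)M .
\end{align*}
As $\dv v=0$ and $\dv X+i\dv X'=2\partial\varphi$, integration by parts yields
\begin{equation}\label{eq:P2}
\cP'=-\int2\mu\,\partial\varphi\,\tau+O\Big(\int\big(|\dot\varphi|+|\tau|+|\nabla v|\big)|\nabla M|\Big).
\end{equation}
The computation is justified by approximating $M$ in $L^2H^2\cap H^1L^2$ by smooth $\R^3$-valued maps. By \eqref{eq:q2}, the first term equals
\[
4\int\mu\,\partial^2\varphi\,q+O\Big(\int|\partial\varphi||q|^2\Big).
\]
The function $\varphi_0$ was chosen because its second derivative in $x$ is concentrated on the bubble:
\[
\partial^2\varphi_0=2r^{-2}(1+|y|^2)^{-3}\le|\nabla Q_b|^2 .
\]
The remainder $\psi:=\partial^2\varphi-k\chi\,\partial^2\varphi_0$ is bounded and supported in $\overline B_{2d}\setminus B_d$.

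We estimate the errors. We have $|\partial\varphi|\le C|x-\xi|^{-1}$, which is bounded in $L^{4/3}$, and
\[
|\dot\varphi|\le|v||\nabla\chi|+C\,\frac{|v-\xi'|+|r'|}{r(1+|y|)} .
\]
With $|\nabla M|\le|\nabla Q_b|+|\nabla u|$, \eqref{eq:w1} and \eqref{eq:mod}, we find
\begin{align*}
\int|\partial\varphi||q|^2&\le C\|q\|_8^2\le C\cN^2,\\
\int|\dot\varphi||\nabla M|&\le C\delta^2+C\Theta+C\big(\|v\|_\infty+\Theta\big)\|\nabla u\|_4,\\
\int(|\tau|+|\nabla v|)|\nabla M|&\le C\delta\cN+C\Theta+\int|\nabla Q_b||\tau| .
\end{align*}
Integrating \eqref{eq:P2} in time and using \eqref{eq:ap} and \eqref{eq:vinf}, we arrive at
\begin{equation}\label{eq:P3}
\Big|\cP(t)-\cP(0)-4\int_0^t\!\!\int\mu\psi q\Big|\le C\delta^2+C\cR(t),
\end{equation}
where
\[
\cR(t):=\int_0^t\Big(\Theta+\int|\nabla Q_b||\tau|+\int|\nabla Q_b|^2|q|\Big)ds .
\]
By \eqref{eq:glob} and \eqref{eq:ap}, $\cR(T)\le C\delta$. Hence \eqref{eq:P1} and \eqref{eq:P3} give $r\log(1/r)\le C\delta$. In particular,
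\begin{equation}\label{eq:rsmall}
\sup_{[0,T]}r=o(\delta).
\end{equation}

\medskip\noindent{\bf Step 5: The limit $\delta\to0$}\\
In this step $\alpha$ may depend on $\delta$ in an arbitrary way. All limits will be identified, so we may pass to subsequences.

\emph{The background.} Put $w^\delta=\delta^{-1}(u+Re_3-e_3)$. As $\|Q_b-Re_3\|_1\le Cr$, this differs from $\delta^{-1}(M-e_3)$ by $o(1)$ in $L^\infty L^1$. For $\zeta\in C^\infty(\overline\Omega)$,
\begin{equation}\label{eq:test}
\int(M(t)-M_0^\alpha)\zeta=\int_0^t\!\!\int\zeta\,\mu\tau+(v\cdot\nabla\zeta)(M-e_3).
\end{equation}
Also $\delta^{-1}(M_0^\alpha-e_3)\to w_0$ in $L^1$. The choice $\zeta=1$ and \eqref{eq:ap} show that $w^\delta$ is bounded in $L^\infty H^1$. Consequently $M\to e_3$ in $L^\infty L^2$.

Let $\tau/\delta\rightharpoonup g$ in $L^2L^2$. By \eqref{eq:test}, for every $t$,
\[
w^\delta(t)\rightharpoonup\hat w(t):=w_0+\int_0^t\lambda g-\gamma e_3\times g\,ds\quad\text{in }H^1 .
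\]
If $\zeta$ vanishes near $0$, then \eqref{eq:rsmall} gives $\int\tau\zeta=-\delta\int\nabla w^\delta\nabla\zeta+o(\delta)$. Such $\zeta$ are dense in $H^1$. Thus $g=\Delta\hat w$ with the Neumann condition, and uniqueness for the linear equation gives $\hat w=w$.

\emph{Strong convergence.} We combine \eqref{eq:en1}, \eqref{eq:E0}, \eqref{eq:exp} and \eqref{eq:rsmall}, and integrate once more in time:
\[
\int_0^T\tfrac12\|\nabla w^\delta\|_2^2+\frac{T-t}{\delta^2}\big(\lambda\|\tau\|_2^2+\nu\|\nabla v\|_2^2\big)\,dt\le\tfrac T2\|\nabla w_0\|_2^2+o(1).
\]
By the energy identity for \eqref{eq:heat},
\[
\tfrac T2\|\nabla w_0\|_2^2=\int_0^T\tfrac12\|\nabla w\|_2^2+(T-t)\lambda\|\Delta w\|_2^2\,dt .
\]
The weak limits thus exhaust the available energy, and therefore
\begin{equation}\label{eq:strong}
\nabla w^\delta\to\nabla w,\qquad\tau/\delta\to\Delta w,\qquad\nabla v/\delta\to0\qquad\text{in }L^2(0,T/2;L^2).
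\end{equation}

\emph{The error term.} We show that $\cR(T/2)=o(\delta)$. For its first two terms this follows from \eqref{eq:strong}, because $\Delta w$ is bounded while $r\to0$ and $\|\nabla Q_b\|_1\to0$. For the third, let $\eta\in C_c^\infty(\Omega;[0,1])$ equal $1$ near $0$. Then
\[
\int|\nabla Q_b|^2|q|\le C\||\nabla M|\eta q\|_2+C\|\nabla u\|_4\|q\|_4+C_\eta r^2\|q\|_2 .
\]
On the support of $\nabla\eta$ we have $|q|\le C\delta|\nabla w^\delta|+C_\eta r$. So \eqref{eq:loc}, \eqref{eq:glob} and \eqref{eq:strong} yield
\[
\limsup_{\delta\to0}\frac1\delta\int_0^{T/2}\!\!\int|\nabla Q_b|^2|q|\le C\|\eta\|_{H^1}.
\]
Points have zero capacity in the plane, so the right-hand side can be made arbitrarily small.

\emph{The law of motion.} We divide \eqref{eq:P1} and \eqref{eq:P3} by $\delta$. For every $t$,
\[
\frac1\delta\int L_Mu=\int L_Mw^\delta\longrightarrow\Pi(t):=2k\int\chi\frac x{\bar x}\,\partial w .
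\]
On $B_{2d}\setminus B_d$ we have $q/\delta\rightharpoonup2\bar\partial w$, and $\psi\to k\,\partial^2(\chi x/\bar x)$ uniformly. On $B_d$, the distribution $\partial^2(\chi x/\bar x)=\partial(1/\bar x)$ is $\pi$ times the Dirac mass at $0$. Since $\partial_tw=4\mu\,\partial\bar\partial w$, it follows that
\begin{align*}
\frac4\delta\int_0^{T/2}\!\!\int\mu\psi q&\longrightarrow8\mu k\int_0^{T/2}\Big(\int\chi\frac x{\bar x}\,\partial^2\bar\partial w-\pi\bar\partial w(0,t)\Big)dt\\
&=\Pi(T/2)-\Pi(0)-8\pi\beta k .
\end{align*}
The terms containing $\Pi$ cancel, and $r(0)=\delta^2$. At the time $T/2$ we are left with
\begin{equation}\label{eq:law}
\frac{r\log(1/r)}\delta\,Rk\longrightarrow\beta k\qquad\text{for }k=1\text{ and }k=i .
\end{equation}
Since $\beta\ne0$, this implies $R(T/2)\to R_{\arg\beta}$. The convergence is uniform in $\alpha$, because $\alpha=\alpha(\delta)$ was arbitrary.

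\medskip\noindent{\bf Step 6: The homotopy}\\
Fix a small $\delta$ from our sequence, and write $M^\alpha$ and $b^\alpha=(R^\alpha,\xi^\alpha,r^\alpha)$. We show that $R^\alpha(t)$ is continuous in $(\alpha,t)$.

By Step 3, all maps $M^\alpha(t)$ have energy $4\pi+O(\delta^2)$. Fix $\alpha$ and cover the compact set $M^\alpha([0,T])\subset L^2$ by finitely many open balls from Lemma~\ref{lem:gap}, with $\theta=1$. This gives $\eps_1,C_1>0$, independent of $\alpha'$, such that
\[
\|M^{\alpha'}(t)\|_{H^2}\le C_1\big(1+\|\tau(M^{\alpha'}(t))\|_2\big)\quad\text{for a.e.\ $t$ with }\|M^{\alpha'}(t)-M^\alpha(t)\|_2\le\eps_1 .
\]
Until this distance first reaches $\eps_1$, Lemma~\ref{lem:stab} applies with $K$ independent of $\alpha'$. For $\alpha'$ close to $\alpha$ the distance therefore never reaches $\eps_1$, and $M^{\alpha'}\to M^\alpha$ in $C([0,T];L^2)$ as $\alpha'\to\alpha$.

Let $(\alpha',t')\to(\alpha,t)$. Then $M^{\alpha'}(t')\rightharpoonup M^\alpha(t)$ in $H^1$, and the energy bounds give
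\[
\limsup\|\nabla M^{\alpha'}(t')-\nabla M^\alpha(t)\|_2\le C\delta,
\]
with $C$ independent of $\delta$. The parameters near $b^\alpha(t)$ supplied by Lemma~\ref{lem:bub}(a) are hence admissible for $M^{\alpha'}(t')$. By uniqueness they equal $b^{\alpha'}(t')$. This proves the continuity.

The loops $\alpha\mapsto R^\alpha(0)=R_\alpha$ and $\alpha\mapsto R^\alpha(T/2)$ are thus homotopic in $SO(3)$. The first generates $\pi_1(SO(3))=\mathbb Z_2$. By Step 5, the second lies in a small ball about $R_{\arg\beta}$ and is contractible. This contradiction proves Theorem~\ref{thm:bu}. \qed

\section{Proofs of Lemmas \ref{lem:gap}, \ref{lem:stab} and \ref{lem:bub}}\label{sec:lem}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Suppose the lemma is false. Then there are $M_j\to M_*$ in $L^2$ with $E(M_j)\le E(M_*)+\theta$ such that $\rho_j:=\|M_j\|_{H^2}^{-1}$ satisfies $\rho_j(1+\|\tau(M_j)\|_2)\to0$. The estimate for the Neumann problem gives
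\[
\|M_j\|_{H^2}\le C\big(1+\|\tau(M_j)\|_2+\|\nabla M_j\|_4^2\big),
\]
so $\|\nabla M_j\|_4^4\ge c\rho_j^{-2}$. On the other hand, as in \cite{Struwe}, Ladyzhenskaya's inequality on a covering at scale $\rho_j$ yields
\[
\|\nabla M_j\|_4^4\le C\sup_x\|\nabla M_j\|_{L^2(\Omega\cap B_{\rho_j}(x))}^2\big(\|\nabla^2M_j\|_2^2+\rho_j^{-2}\|\nabla M_j\|_2^2\big).
\]
Hence $\|\nabla M_j\|_{L^2(\Omega\cap B_{\rho_j}(x_j))}\ge c$ at suitable points $x_j\in\overline\Omega$, and we may assume $x_j\to x_*$.

The rescaled maps $M_j(x_j+\rho_j\,\cdot)$ have first and second derivatives bounded in $L^2$, and their tension fields $\tau$ tend to zero in $L^2$. Along a subsequence, their domains converge to the plane or to a half-plane, and the maps converge locally in $H^1$ up to the boundary. The limit is a nonconstant harmonic map of finite energy and of class $H^2_{\mathrm{loc}}$. On a half-plane it satisfies the Neumann condition.

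A harmonic map $\R^2\to\Sp$ of finite energy extends smoothly to the sphere \cite{SU}, and its energy is $4\pi|\deg|$ \cite{Lemaire}. In the case of a half-plane, even reflection would produce such a map of degree zero, which is constant. So the limit is defined on $\R^2$ and has energy at least $4\pi$. For every $\rho>0$ we obtain
\[
\liminf E(M_j)\ge4\pi+\frac12\int_{\Omega\setminus B_\rho(x_*)}|\nabla M_*|^2 .
\]
Letting $\rho\to0$ contradicts $\theta<4\pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Let $v,F,M,h$ denote the differences of the corresponding quantities. Put $a=A^{-1}v$ and $B=(-\Delta)^{-1}F$, with Dirichlet conditions, so that $Y=\|\nabla a\|_2^2+\|\nabla B\|_2^2+\|M\|_2^2$. Set
\begin{gather*}
D=\|v\|_2^2+\|F\|_2^2+\|M\|_{H^1}^2,\qquad G=1+\sum_j\big(|v_j|+|F_j|+|\nabla M_j|\big),\\
f_1=|v|+|F|+|M|+|\nabla M|,\qquad f_2=|\nabla a|+|\nabla B|+|M| .
\end{gather*}
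By elliptic regularity, $\|f_1\|_2\le CD^{1/2}$ and $\|f_2\|_4\le CY^{1/4}D^{1/4}$.

We test the three difference equations with $a$, $B$ and $M$. The differences of $v_j\otimes v_j$, $v_j\otimes F_j$, $W'(F_j)F_j^\top$, $\nabla M_j\odot\nabla M_j$ and $(v_j\cdot\nabla)M_j$ are bounded by $CGf_1$. The difference of $|\nabla M_j|^2M_j$ is bounded by $CGf_1+CG^2f_2$. Since $M_j\times\Delta M_j=\dv(M_j\times\nabla M_j)$, the gyromagnetic term contributes $\gamma\int(M\times\nabla M_2):\nabla M$. In the stretching term $\nabla v_1F+\nabla vF_2$ we integrate the second summand by parts. Finally, $\|h\|_2\le C\|M\|_2$ by (A2). Altogether,
\begin{align*}
Y'+cD&\le C\int\big(Gf_1f_2+G^2f_2^2\big)+C(1+\|h_1\|_4)Y^{1/2}D^{1/2}\\
&\quad+C\big(\|\nabla v_1\|_2+\|\nabla F_2\|_2\big)D^{1/2}\|B\|_\infty .
\end{align*}
The Brezis--Gallouet inequality \cite{BG} states that $\|B\|_\infty^2\le C\|B\|_{H^1}^2\log(e+\|B\|_{H^2}/\|B\|_{H^1})$. As $\|B\|_{H^2}\le CK$, it gives $\|B\|_\infty^2\le CY\log(\Lambda/Y)$ for a constant $\Lambda=\Lambda(K)\ge e\sup Y$. By H\"older's and Young's inequalities,
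\[
Y'\le g\,Y\log(\Lambda/Y),\qquad g=C\big(\|G\|_4^4+\|h_1\|_4^2+\|\nabla v_1\|_2^2+\|\nabla F_2\|_2^2\big),
\]
and $\|g\|_{L^1}\le C(K)$. Osgood's lemma gives $Y(t)\le\Lambda(Y(0)/\Lambda)^{\exp(-\|g\|_{L^1})}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bub}]
Part (b) is a local form of the rigidity estimate of \cite{BMS}; we give a direct proof. We begin with two classical facts. First, for a compactly supported tangent field $s\in H^1$ along a map $M\in H^2$, Bochner's formula reads
\begin{equation}\label{eq:boch}
\int|D_1s\mp iD_2s|^2=\int|Ds|^2\pm\omega|s|^2 .
\end{equation}
It follows from $[D_1,D_2]s=-\omega\,is$ by integration by parts and approximation. Moreover, $|\nabla s|^2=|Ds|^2+\sum_j(s\cdot\partial_jM)^2$.

Second, $\cZ$ is the space of all tangent fields $U\in H^1_{\mathrm{loc}}(\R^2)$ along $Q$ with
\begin{equation}\label{eq:ker}
D_1U+iD_2U=0,\qquad|\nabla Q|U\in L^2(\R^2).
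\end{equation}
Indeed, write $U=f\,\partial_1Q$ with $f$ complex. Then \eqref{eq:ker} says that $f$ is entire and $(1+|y|)^{-4}f\in L^2$, that is, $f$ is a polynomial of degree at most two. This space has real dimension six. It contains $\cZ$, as we see by differentiating $q(Q_b)=0$. In particular, $\cZ$ is invariant under $i$. As it contains $a\times Q$ for every $a\in\R^3$, it also contains $a-(a\cdot Q)Q$.

\smallskip
(a) Take $Z=a-(a\cdot Q)Q$ in \eqref{eq:orth}, where $a$ is the mean of $\tilde u$ over $B_1$. Since $\int_{B_1}\vartheta|Z|^2\ge c|a|^2$, Poincar\'e's inequality gives
\begin{equation}\label{eq:mean}
|\langle u\rangle|=|a|\le C\|\nabla\tilde u\|_{L^2(B_1)} .
\end{equation}
After a change of variables, the left-hand side of \eqref{eq:orth} is a smooth function of $(M,b)$ near $(Q,(\mathbb I,0,1))$, with $M\in L^2(B_2)$. Its derivative in $b$ at that point is, up to sign, an invertible Gram matrix. By the implicit function theorem, for each map near $Q$ there is exactly one solution near $(\mathbb I,0,1)$, and it depends smoothly on the map. By \eqref{eq:mean} this applies to $Q+\tilde u$, and scaling back gives the map $M'\mapsto b'$.

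If $\hat b=(\hat R,\hat\xi,\hat r)$ is also admissible for $M$, then $\|\nabla Q_b-\nabla Q_{\hat b}\|_{L^2(\R^2)}\le C\eps_0$. The map $b\mapsto\nabla Q_b$ is continuous and injective, and it tends weakly to zero when $b$ leaves all compact sets. Hence the relative parameter $(R^{-1}\hat R,(\hat\xi-\xi)/r,\hat r/r)$ is close to $(\mathbb I,0,1)$, and so $\hat b=b$.

\smallskip
(b) We have $\Delta Q_b=-|\nabla Q_b|^2Q_b$, $2Q_b\cdot u=-|u|^2$ and $E(Q_b)=4\pi+O(r^2)$. On the boundary, $|\partial_nQ_b|\le Cr$ and $|\int_{\partial\Omega}\partial_nQ_b|=|\int_{\R^2\setminus\Omega}\Delta Q_b|\le Cr^2$. Integration by parts and the trace inequality therefore give
\begin{equation}\label{eq:second}
E(M)-4\pi=\frac12\|\nabla u\|_2^2-\frac12\int|\nabla Q_b|^2|u|^2+O\big(r\|\nabla u\|_2+r^2\big).
\end{equation}
It remains to prove that, for small $\eps_0$,
\begin{equation}\label{eq:coer}
\int|\nabla Q_b|^2|u|^2\le(1-c)\|\nabla u\|_2^2 .
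\end{equation}
Otherwise there is a sequence with $\eps_0\to0$ along which $U_j=\tilde u_j/\|\nabla u_j\|_2$ satisfies $\liminf\||\nabla Q|U_j\|_{L^2}\ge1$ on the rescaled domains. By \eqref{eq:mean}, a subsequence converges weakly in $H^1_{\mathrm{loc}}(\R^2)$ to some $U$. Inequality \eqref{eq:w1} with $a=3$, $\ell=2$ controls the tails, so
\[
\int_{\R^2}|\nabla U|^2\le1\le\int_{\R^2}|\nabla Q|^2|U|^2<\infty .
\]
The field $U$ is tangent, because $2Q\cdot U_j=-\tilde u_j\cdot U_j\to0$ in $L^1_{\mathrm{loc}}$. Formula \eqref{eq:boch} extends to $U$ by truncation and logarithmic cut-offs. Since $Q$ is conformal, it gives
\[
\int_{\R^2}|D_1U+iD_2U|^2=\int_{\R^2}|\nabla U|^2-|\nabla Q|^2|U|^2\le0 .
\]
Thus $U\in\cZ$, and \eqref{eq:orth} forces $U=0$, a contradiction.

\smallskip
(c) We have
\begin{equation}\label{eq:qlin}
q=\partial_1u+M\times\partial_2u+u\times\partial_2Q_b ,
\end{equation}
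so $\|q\|_2\le C\varrho$ by \eqref{eq:coer}. By \eqref{eq:q2}, $D_1q-iD_2q=\tau$. For $s=\eta q$, \eqref{eq:boch} and \eqref{eq:q1} yield
\[
\|\nabla s\|_2+\||\nabla M|s\|_2\le C\big(\|\eta\tau\|_2+\||\nabla\eta|q\|_2+\|\eta|q|^2\|_2\big).
\]
By the embedding $W^{1,1}_0\subset L^2$, the last term is at most $C\varrho\,(\|\nabla s\|_2+\||\nabla\eta|q\|_2)$. Absorbing it proves \eqref{eq:loc}.

Outside $B_{d/2}$, the $L^2$-norm of $\nabla M$ is at most $C\varrho$. Let $\zeta$ be a smooth cut-off that vanishes on $B_{d/2}$ and equals $1$ outside $B_d$. We apply the Neumann estimate to $\zeta(M-a)$, where $a$ is the mean of $M$ on $\Omega\setminus B_{d/2}$. Together with $W^{1,1}\subset L^2$ it gives
\[
\|\zeta\nabla^2M\|_2\le C\cN+C\|\zeta|\nabla M|^2\|_2\le C\cN+C\varrho\|\zeta\nabla^2M\|_2 .
\]
So $\|\zeta\nabla^2M\|_2\le C\cN$. Combining this with \eqref{eq:loc} for $\eta=\chi$ and with Ladyzhenskaya's inequality, we get
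\begin{equation}\label{eq:part}
\|q\|_{H^1}+\||\nabla M|q\|_2\le C\cN,\qquad\|q\|_4^2+\|\nabla u\|_{L^4(\Omega\setminus B_d)}^2\le C\varrho\,\cN .
\end{equation}

We claim that, for small $\eps_0$,
\begin{equation}\label{eq:L4}
\|\nabla u\|_4\le C\big(\|q\|_4+\|\nabla u\|_{L^4(\Omega\setminus B_d)}\big).
\end{equation}
Otherwise, take a sequence with $\eps_0\to0$ along which the bracket is $o(\|\nabla u\|_4)$. We work in the variable $y$, in which all three norms scale alike, and put $U_j=\tilde u_j/\|\nabla\tilde u_j\|_{L^4}$. Morrey's inequality and \eqref{eq:mean} give
\begin{equation}\label{eq:morrey}
|\tilde u(y)|\le C(1+|y|)^{1/2}\|\nabla\tilde u\|_{L^4}.
\end{equation}
So a subsequence of $U_j$ converges locally uniformly, and weakly in $W^{1,4}_{\mathrm{loc}}$, to a field $U$, which is tangent as before. The tangential part of the limit of \eqref{eq:qlin} shows that $U$ satisfies \eqref{eq:ker}. Hence $U=0$ by \eqref{eq:orth}, and $\||\nabla Q|U_j\|_{L^4}\to0$ by dominated convergence.

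Now we subtract the first identity in \eqref{eq:q2} for $Q$ from the one for $Q+\tilde u_j$. Since
\[
\partial_1Q\times\partial_2U_j+\partial_1U_j\times\partial_2Q=\partial_2(\partial_1Q\times U_j)+\partial_1(U_j\times\partial_2Q),
\]
we obtain
\[
\Delta U_j=\dv G_j-2\,\partial_1\tilde u_j\times\partial_2U_j,\qquad\|G_j\|_{L^4}\to0 .
\]
The last term of this equation tends to zero in $L^{4/3}$, because $\|\nabla\tilde u_j\|_{L^2}\to0$. Extend it and $G_j$ by zero, and let $V_j$ be the Newtonian potential of the right-hand side. The Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities give $\|\nabla V_j\|_{L^4(\R^2)}\to0$.

The function $|\nabla(U_j-V_j)|^4$ is subharmonic in the rescaled domain. Its mean over $\{|y|<2d/r_j\}$ is therefore at most its mean over $\{2d/r_j<|y|<3d/r_j\}$. In the original variables, the disc contains $B_d$ and the annulus lies in $\Omega\setminus B_d$. On the rescaled set $\Omega\setminus B_d$ we have $\nabla U_j\to0$ in $L^4$ by assumption. It follows that $\|\nabla U_j\|_{L^4}\to0$, a contradiction. This proves \eqref{eq:L4}.

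Estimates \eqref{eq:part} and \eqref{eq:L4} give \eqref{eq:glob}, since $\||\nabla Q_b|q\|_2\le\||\nabla M|q\|_2+\|\nabla u\|_4\|q\|_4$. Finally, \eqref{eq:morrey} and scaling show that
\[
\int|\nabla Q_b|^2|u|^2\le Cr\|\nabla u\|_4^2\le Cr\varrho\,\cN .
\]
Inserting this into \eqref{eq:second} proves \eqref{eq:exp}.
\end{proof}

\end{document}
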